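# Lyapunov exponents for the doubling map without monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Schrödinger operators with potential $\lambda v(2^nx)$. For Riemann integrable $v$, we prove that $L(E,\lambda)\ge\log\lambda-C$ holds at all energies if and only if the logarithmic potential of the distribution of $v$ is bounded below. When that potential is continuous, we identify the constant term uniformly in $E$. This covers every non-constant real-analytic $v$. For bounded measurable $v$, we show that $\inf_E L\sim\log\lambda$ if and only if all level sets of $v$ are null. For Hölder functions with a jump at $0$, including Zhang's monotone potentials, we prove uniform positivity at every nonzero coupling. We deduce large deviation estimates and Anderson localization.

## 1. Introduction

Let $Tx=2x \bmod 1$, let $v:[0,1]\to\mathbb R$ be bounded and measurable, and let $\lambda>0$. On $\ell^2(\mathbb Z_{\ge0})$ consider
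$$(H_xu)_n=u_{n+1}+u_{n-1}+\lambda v(T^nx)u_n,\qquad u_{-1}=0 .$$
Put
$$S(a)=\begin{pmatrix}a&-1\\1&0\end{pmatrix},\qquad A(x)=S(E-\lambda v(x)),\qquad A_n(x)=A(T^{n-1}x)\cdots A(x).$$
The Lyapunov exponent is $L(E,\lambda)=\lim_n\frac1n\int_0^1\log\|A_n(x)\|\,dx$.

### Known results

Damanik [D, Problem 5] asked for a class of $v$ with $\inf_E L\ge c\log\lambda$ at large coupling. Herman's method [H] handles trigonometric polynomials. Zhang [Z] proved
$$L(E,\lambda)\ge\log\lambda-C\qquad\text{for all }E\in\mathbb R,\ \lambda>0, \tag{1}$$
when $v$ is $C^1$ on $(0,1)$ with $|v'|$ bounded and bounded away from zero. He asked for positivity at all couplings, for the removal of monotonicity, and for large deviations and localization.

The strongest extension of (1) that I know is due to Chiem [C]. It covers continuous monotone $v$ with $|v(x)-v(y)|\ge c|x-y|^m$. That paper also treats other hyperbolic base dynamics.

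Bjerklöv [B] obtained $L>\frac14\log\lambda$ without monotonicity, but for the map $x\mapsto kx$ with $k\ge\lambda^3$. Shamis and Spencer [SS] obtained bounds of order $\log\lambda$ outside a small set of energies.

At fixed coupling, Damanik and Killip [DK] proved $L>0$ for almost every $E$ when $v$ is non-constant. For non-constant Hölder $v$, Avila, Damanik and Zhang [ADZ1] proved $L>0$ off a discrete set, and everywhere for generic $v$. Localization is known at small coupling [BS, ADZ2] and for locally constant $v$ [ADZ2]. The preprint [PWP] treats localization for Zhang's class at large coupling.

### New results

Define
$$U(t)=\int_0^1\log|t-v(x)|\,dx\in[-\infty,\infty).$$

**Theorem 1.** *Let $v$ be Riemann integrable, that is, bounded and continuous almost everywhere.*

*(a) The bound (1) holds for some $C$ if and only if $\inf_tU(t)>-\infty$.*

*(b) If $U$ is finite and continuous, then*
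$$\sup_{E\in\mathbb R}\big|L(E,\lambda)-\log\lambda-U(E/\lambda)\big|\longrightarrow0\qquad(\lambda\to\infty).$$

*(c) Suppose that, for some $\beta\in(0,1]$,*
$$\operatorname{Leb}\{x:|v(x)-t|<r\}\le Cr^\beta\qquad\text{for all }t\in\mathbb R,\ r>0. \tag{2}$$
*Then (1) holds, and the supremum in (b) is $O(\lambda^{-\beta}\log\lambda)$.*

Condition (2) holds for Zhang's class with $\beta=1$, and for Chiem's class with $\beta=1/m$. By the standard sublevel estimate, it also holds for every piecewise smooth $v$ without flat points. In particular it holds for all Morse functions and all non-constant real-analytic functions on the circle. For $v(x)=x$, part (c) gives
$$\inf_EL(E,\lambda)=\log\frac{\lambda}{2e}+O\Big(\frac{\log\lambda}{\lambda}\Big).$$

The leading term requires no regularity at all.

**Theorem 2.** *For bounded measurable $v$,*
$$\lim_{\lambda\to\infty}\frac{\inf_EL(E,\lambda)}{\log\lambda}=1 \tag{3}$$
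*if and only if every level set of $v$ has measure zero.*

*More generally, let $(V_k)_{k\in\mathbb Z}$ be a bounded stationary ergodic process that is nondeterministic, meaning that $V_1$ is not almost surely a function of $(V_j)_{j\le0}$. Then (3) holds for the potential $\lambda V_k$ if and only if the law of $V_1$ has no atoms.*

The next theorem applies to every potential in Zhang's class, since each extends to a strictly monotone Lipschitz function on $[0,1]$.

**Theorem 3.** *Let $v$ be Hölder continuous on $[0,1]$ with $v(0)\ne v(1)$. Then $\inf_EL(E,\lambda)>0$ for every $\lambda>0$.*

**Theorem 4.** *Assume one of the following.*

- *(I) $v$ is Riemann integrable with null level sets, and $\lambda\ge\lambda_1(v)$ is large.*
- *(II) $v$ is as in Theorem 3, and $\lambda>0$ is arbitrary.*

*Then $E\mapsto L(E,\lambda)$ is positive and continuous. For each compact interval $I$ and each $\varepsilon>0$, there are $c,C>0$ such that*
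$$\operatorname{Leb}\Big\{x:\Big|\tfrac1n\log\|A_n(x)\|-L(E,\lambda)\Big|>\varepsilon\Big\}\le Ce^{-cn}\qquad(E\in I,\ n\ge1). \tag{4}$$
*If $v$ is also Hölder on $[0,1]$, then for almost every $x$ the operator $H_x$ has pure point spectrum with exponentially decaying eigenfunctions.*

**Remark.** The jump in Theorem 3 cannot be omitted, even for analytic $v$. Let
$$q(x)=3+\sin2\pi x,\qquad r=\sqrt{q\cdot(q\circ T)-1},\qquad a=\frac{r+r\circ T}{q\circ T},\qquad z=\frac{r+i}{q}.$$
Then $a$ is analytic on the circle, $a(1/3)\neq a(2/3)$, and $a(x)-1/z(x)=z(Tx)$. For $v=-a$, $\lambda=1$ and $E=0$, the Möbius map $A_n(x)$ therefore sends $z(x)$ to $z(T^nx)$. Since $z$ stays in a compact subset of the upper half-plane, the matrices $A_n$ are bounded and $L(0,1)=0$.

**Method.** Read backwards, an orbit of $T$ is a Markov chain with a fresh coin toss at every step. A growing solution can start to decrease only at a site where $|E-\lambda v|<2$. To keep decreasing, it needs each later value of $v$ to lie within $1/\lambda$ of a number fixed before the toss. So periods of decrease are rare and short. This gives Theorems 1 and 2. Theorem 3 uses the invariance principle, and the jump rules out the invariant structure that it produces.

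Throughout, $b=\sup|v|$.

## 2. Time reversal and the basic inequality

Define $\tau_0x=x/2$ and $\tau_1x=(x+1)/2$ on $[0,1]$. Let $\xi=(\xi_k)_{k\ge1}$ be independent fair bits, and set
$$X_k=\tau_{\xi_k}X_{k-1},\qquad \mathcal F_k=\sigma(X_0,\xi_1,\dots,\xi_k),\qquad V_k=v(X_k).$$
Write $\mathbb P_x$ for the law when $X_0=x$, and $\mathbb P=\int_0^1\mathbb P_x\,dx$. The transition operator $Q$ of this chain satisfies
$$Q^nf(x)=2^{-n}\sum_{j=0}^{2^n-1}f\Big(\frac{x+j}{2^n}\Big)\longrightarrow\int_0^1 f. \tag{5}$$
The convergence is uniform for Riemann integrable $f$. By approximation it holds in $L^1$ for all $f\in L^1$. Under $\mathbb P$ the chain is thus stationary and ergodic, and $TX_k=X_{k-1}$ almost surely.

Put $a_k=E-\lambda V_k$ and $M_n=S(a_n)\cdots S(a_1)$. With $J=\operatorname{diag}(1,-1)$ we have $S(a)^{\mathsf T}=JS(a)J$. Hence, almost surely,
$$\|M_n\|=\|A(X_1)\cdots A(X_n)\|=\|A_n(X_n)\|. \tag{6}$$
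So $\|M_n\|$ has the same law as $\|A_n\|$, and $L=\lim\frac1n\mathbb E\log\|M_n\|$.

In the rest of this section, $(V_k)$ may be any stationary process with $|V_k|\le b$, adapted to a filtration $(\mathcal F_k)$. Let $u$ solve
$$u_{k+1}=a_ku_k-u_{k-1}\qquad(k\ge1),$$
with $\mathcal F_0$-measurable initial data $(u_1,u_0)$. Put $\rho_k=\max(|u_{k+1}|,|u_k|)$ and normalize so that $\rho_0=1$. Define the *descent* and *resonance* events
$$D_k=\{|u_{k+1}|<|u_k|\},\qquad R_k=\{|a_k|<2\}.$$
Both belong to $\mathcal F_k$. Finally, put
$$p=\mathbb P(R_1),\qquad G=\mathbb E\log\max(1,|a_1|-1),\qquad \Lambda=\log(1+\|a_1\|_\infty).$$

**Lemma 5.**

1. $D_k\setminus D_{k-1}\subset R_k$.
2. *There is an $\mathcal F_{k-1}$-measurable $t_k$ with $D_k\subset\{|V_k-t_k|<1/\lambda\}$.*
3. *We have*
$$G-2\Lambda\limsup_k\mathbb P(D_k)\le\liminf_n\tfrac1n\mathbb E\log\rho_n\le L\le\mathbb E\log(1+|a_1|). \tag{7}$$

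*Proof.* Off $D_{k-1}$ we have $\rho_{k-1}=|u_k|$ and $|u_{k+1}|\ge(|a_k|-1)|u_k|$. This proves part 1. It also shows that $\rho_k\ge\max(1,|a_k|-1)\rho_{k-1}$ off $D_{k-1}$.

On $D_k$ we have $u_k\ne0$ and $|a_k-u_{k-1}/u_k|<1$. So part 2 holds with $t_k=(E-u_{k-1}/u_k)/\lambda$, taking $t_k=0$ when $u_k=0$.

For the maximum norm on $\mathbb R^2$, both $S(a)$ and $S(a)^{-1}$ have operator norm $1+|a|$. This gives the last inequality in (7), and it gives $\rho_k\ge e^{-\Lambda}\rho_{k-1}$ almost surely. Consequently
$$\log\frac{\rho_k}{\rho_{k-1}}\ge\log\max(1,|a_k|-1)-2\Lambda\mathbf 1_{D_{k-1}}.$$
Summing and taking expectations gives the first inequality. The middle one holds because $(u_{n+1},u_n)^{\mathsf T}=M_n(u_1,u_0)^{\mathsf T}$. ∎

If $p=0$ and $u_0=0$, part 1 shows that no descent ever occurs. If $p>0$, then $\|a_1\|_\infty\le2+2\lambda b$. Therefore
$$p=0\ \Rightarrow\ L\ge G,\qquad\qquad p>0\text{ and }\lambda\ge3+2b\ \Rightarrow\ \Lambda\le2\log\lambda. \tag{8}$$

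Suppose that $V_1$ has no atoms. Then $\omega(r)=\sup_t\mathbb P(|V_1-t|<r)$ tends to $0$ as $r\to0$. We have $p\le\omega(2/\lambda)$, and $G\ge(1-\omega(r))\log(\lambda r-1)$ whenever $\lambda r\ge2$. So in the non-atomic case
$$\lim_{\lambda\to\infty}\sup_Ep=0,\qquad\liminf_{\lambda\to\infty}\frac{\inf_EG}{\log\lambda}\ge1. \tag{9}$$

## 3. Proof of Theorem 1

Call $v$ *reduced* if $v\circ\tau_0\ne v\circ\tau_1$ on a set of positive measure.

If $v$ is not reduced, then $v=\tilde v\circ T$ almost everywhere, where $\tilde v=v\circ\tau_0$. Replacing $v$ by $\tilde v$ preserves Riemann integrability and the law of the sequence $(v(T^nx))_{n\ge0}$. If this replacement could be repeated forever, $v$ would have period $2^{-k}$ for every $k$, and so would be almost everywhere constant. We may therefore assume that a non-constant $v$ is reduced.

**Proposition 6.** *Let $v$ be Riemann integrable and reduced. There are $K,\lambda_0$, depending only on $v$, such that for all $\lambda\ge\lambda_0$, all $E$, and all $\mathcal F_0$-measurable initial data with $\rho_0=1$,*
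$$L\ge\liminf_n\tfrac1n\mathbb E\log\rho_n\ge G-Kp\log\lambda .$$

*Proof.* The function $v\circ\tau_0-v\circ\tau_1$ is continuous almost everywhere, so it is nonzero at one of its continuity points. Hence there are $\eta>0$, $\ell\ge1$, and a closed dyadic interval $\Delta$ of length $2^{1-\ell}$ on which $|v\circ\tau_0-v\circ\tau_1|\ge2\eta$. Let $\lambda\ge\lambda_0:=\max(1/\eta,\,3+2b)$.

Whatever the value of $X_j$, one choice of the next $\ell-1$ bits puts $X_{j+\ell-1}$ in $\Delta$. The two possible values of $V_{j+\ell}$ then differ by at least $2/\lambda$. By Lemma 5(2), at least one of them prevents $D_{j+\ell}$. Thus
$$\mathbb P(D_{j+1}\cap\dots\cap D_{j+\ell}\mid\mathcal F_j)\le\theta:=1-2^{-\ell}.$$
Iterating gives $\mathbb P(D_{j+1}\cap\dots\cap D_{j+i}\mid\mathcal F_j)\le\theta^{\lfloor i/\ell\rfloor}$.

By Lemma 5(1), a run of descents starts either at time $0$ or at a resonance. Therefore
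$$\begin{aligned}\mathbb P(D_k)&\le\mathbb P(D_0\cap\dots\cap D_k)+\sum_{j=1}^k\mathbb P(R_j\cap D_{j+1}\cap\dots\cap D_k)\\&\le\theta^{\lfloor k/\ell\rfloor}+p\sum_{i\ge0}\theta^{\lfloor i/\ell\rfloor}=\theta^{\lfloor k/\ell\rfloor}+\ell2^\ell p .\end{aligned}$$
Now (7) and (8) give the claim with $K=4\ell2^\ell$. ∎

*Proof of Theorem 1.* The upper bound in (7) reads
$$L(\lambda t,\lambda)-\log\lambda\le\int_0^1\log\big(|t-v|+\lambda^{-1}\big)\,dx .$$
The right side decreases to $U(t)$ as $\lambda\to\infty$. So (1) implies $U\ge-C$, which is the necessity in (a).

In all the remaining assertions $U$ is finite everywhere. Hence $v$ is non-constant, and we may take it reduced. Put $t=E/\lambda$ and
$$e_\lambda(t)=\int_0^1\log\Big(1+\frac1{\lambda|t-v|}\Big)dx=\int_0^1\log\big(|t-v|+\lambda^{-1}\big)dx-U(t).$$
This decreases to $0$ as $\lambda\to\infty$ for each fixed $t$. Also $e_\lambda(t)\le1/\lambda$ for $|t|\ge b+1$.

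For $s>0$ we have $\max(1,s-1)\ge s^3/(1+s)^2$, as one checks separately for $s\le2$ and $s\ge2$. Equivalently,
$$\log\max(1,s-1)\ge\log s-2\log(1+1/s).$$
Apply this with $s=\lambda|t-v|$. For $\lambda\ge\lambda_0$, Proposition 6 and (7) give
$$-2e_\lambda(t)-Kp\log\lambda\ \le\ L-\log\lambda-U(t)\ \le\ e_\lambda(t). \tag{10}$$
Restricting the integral defining $e_{\sqrt\lambda}(t)$ to $\{|t-v|<2/\lambda\}$ gives
$$e_{\sqrt\lambda}(t)\ge p\log(1+\sqrt\lambda/2)\ge\tfrac14p\log\lambda.$$
Hence
$$|L-\log\lambda-U(t)|\le(2+4K)\,e_{\sqrt\lambda}(t). \tag{11}$$

(a) For $|t|\le b+1$ we have $e_1(t)\le\log(2b+2)-U(t)$. So $e_1$ is bounded if $U$ is bounded below, and (11) gives (1) for $\lambda\ge\lambda_0$. For $\lambda<\lambda_0$, use $L\ge0$.

(b) Each $e_\lambda$ is continuous. By Dini's theorem, $e_\lambda\to0$ uniformly on $|t|\le b+1$, and hence on $\mathbb R$. Apply (11).

(c) Since $\log(1+1/y)=\int_y^\infty\frac{ds}{s(1+s)}$, condition (2) gives, for $\lambda\ge1$,
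$$e_\lambda(t)\le\int_0^\lambda\frac{C(s/\lambda)^\beta}{s(1+s)}\,ds+\frac1\lambda\le C\lambda^{-\beta}\Big(\frac1\beta+\log\lambda\Big)+\frac1\lambda .$$
In particular $U\ge-e_1$ is bounded below, so (1) holds. Also $p\le C(2/\lambda)^\beta$. The rate now follows from (10). ∎

## 4. Proof of Theorem 2

For $|t|\le b$, the upper bound in (7) gives
$$L(\lambda t,\lambda)\le\mathbb P(V_1\ne t)\log(1+2\lambda b).$$
So the upper limit in (3) is always at most $1$, and it is less than $1$ if there is an atom.

For the converse, consider a nondeterministic process without atoms. Let $\mathcal F_k=\sigma(V_j:j\le k)$, and let $\kappa_k$ be the conditional law of $V_k$ given $\mathcal F_{k-1}$. With positive probability, $\kappa_k$ is not a point mass. So there are $\eta>0$ and $\theta\in(0,1)$ for which the stationary events
$$\Gamma_k=\Big\{\sup_t\kappa_k\big((t-\eta,t+\eta)\big)\le\theta\Big\}\in\mathcal F_{k-1}$$
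have positive probability. For $\lambda\ge1/\eta$, Lemma 5(2) gives
$$\mathbb E\big[\mathbf 1_{D_k}\theta^{-\mathbf 1_{\Gamma_k}}\mid\mathcal F_{k-1}\big]\le1 .$$
Let $D=D_{k+1}\cap\dots\cap D_{k+n}$ and $N=\sum_{i=k+1}^{k+n}\mathbf 1_{\Gamma_i}$. Successive conditioning gives $\mathbb E[\mathbf 1_D\theta^{-N}]\le1$. By Cauchy–Schwarz,
$$\mathbb P(D)\le(\mathbb E\,\theta^N)^{1/2}=:q_n .$$
The number $q_n$ does not depend on $k$, $E$ or $\lambda$, and $q_n\to0$ by the ergodic theorem.

By Lemma 5(1), $\mathbb P(D_{k+n})\le q_n+np$. So (7) and (8) give, for large $\lambda$ and all $E$,
$$L\ge G-4(q_n+np)\log\lambda .$$
Let $\lambda\to\infty$ using (9), and then let $n\to\infty$. This proves (3).

It remains to check that a non-constant $v$ gives a nondeterministic process, as observed in [DK]. Extend $V_k=v(X_k)$ to a two-sided stationary process. Then $(V_1,V_0,V_{-1},\dots)$ has the law of $(v,v\circ T,v\circ T^2,\dots)$. If $v$ were a function of $(v\circ T^j)_{j\ge1}$, then by induction it would be a function of $T^nx$ for every $n$. It would therefore be almost everywhere constant. ∎

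## 5. Continuity and large deviations

We return to the chain of Section 2 and fix $\lambda$. Suppose $L=L(E)>0$. By Oseledets' theorem, there is $\mathbb P$-almost surely a unique line $s\in\mathbb {RP}^1$ such that, for $w\neq0$,
$$\frac1n\log\|M_nw\|\to\begin{cases}-L,&w\in s,\\ \phantom{-}L,&w\notin s.\end{cases} \tag{12}$$
Call $E$ *nondegenerate* if $L(E)>0$ and $s$ is not almost surely a function of $X_0$ alone.

The next argument follows the classical pattern for random matrix products [FK]. Martingale estimates for the reversed doubling-map cocycle also appear in [BB].

**Proposition 7.** *Let $v$ be Riemann integrable, let $E_0$ be nondegenerate, and let $\varepsilon>0$. There are $c,C>0$ such that, for all $E$ near $E_0$ and all $n\ge1$,*
$$\mathbb P\big(|\tfrac1n\log\|M_n\|-L(E_0)|>\varepsilon\big)\le Ce^{-cn}.$$
*In particular, $L$ is continuous at $E_0$.*

*Proof.* We work at $E_0$, with $L=L(E_0)$, until the last step.

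*Step 1: for almost every $x$, the law $\mu_x$ of $s$ under $\mathbb P_x$ has no atoms.* Let $h(x)$ be the largest mass of an atom of $\mu_x$, with $h(x)=0$ if there is none. The Markov property gives
$$\mu_x=\tfrac12\sum_{i=0,1}\big(A(\tau_ix)^{-1}\big)_*\mu_{\tau_ix},$$
so $h\le Qh$. Both sides have the same integral, so $h=Qh$ almost everywhere. By (5), $h$ is almost everywhere a constant $h_0$.

Suppose $h_0>0$. For almost every $x$, we have $h=h_0$ at $x$ and at all of the countably many points reachable from $x$. Choose an atom $z$ of $\mu_x$ of mass $h_0$. The martingale
$$\mathbb P_x(s=z\mid\mathcal F_n)=\mu_{X_n}(\{M_nz\})$$
is at most $h_0$ and has mean $h_0$, so it equals $h_0$. It also converges to $\mathbf 1_{\{s=z\}}$. Hence $h_0=1$, contradicting nondegeneracy.

*Step 2: all vectors grow on average.* Put
$$f_n(x)=\min_{\|w\|=1}\mathbb E_x\log\|M_nw\|,\qquad g_n(x)=\mathbb E_x\log\|M_n\|.$$
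Fix $x$ such that (12) holds $\mathbb P_x$-almost surely and $\mu_x$ has no atoms. Let $w_n$ be minimizers, and consider any subsequence along which $w_n\to w$.

Almost surely $w\notin s$. We can then write $w_n=c_nw+w_n'$ with $w_n'\in s$, $c_n\to1$ and $w_n'\to0$. By (12), $\frac1n\log\|M_nw_n\|\to L$ along the subsequence. Bounded convergence now shows that $f_n(x)/n\to L$. Hence both $\frac1n\int f_n$ and $\frac1n\int g_n$ tend to $L$.

*Step 3: uniformity in $x$.* By the Markov property,
$$\sum_{j<k}Q^{jm}f_m\le f_{km}\le g_{km}\le\sum_{j<k}Q^{jm}g_m .$$
The functions $f_m$ and $g_m$ are Riemann integrable, being continuous functions of finitely many values $v(\tau_{i_r}\cdots\tau_{i_1}x)$. Choose $m$ large and then $k$ large. By (5), the integer $N=km$ satisfies
$$(L-\varepsilon/4)N\le f_N(x)\le g_N(x)\le(L+\varepsilon/4)N\qquad\text{for all }x\in[0,1].$$

*Step 4: concentration.* For $E$ near $E_0$, these inequalities persist with $\varepsilon/2$ in place of $\varepsilon/4$. For a unit vector $w$, the increments
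$$\log\|M_{jN}w\|-\log\|M_{(j-1)N}w\|$$
are uniformly bounded. Their conditional means given $\mathcal F_{(j-1)N}$ lie within $\varepsilon N/2$ of $NL(E_0)$. Apply the Azuma–Hoeffding inequality for the two coordinate vectors $w$. Passing to the matrix norm, and to $n$ not divisible by $N$, changes the logarithm by $O(1)$. ∎

**Case (I) of Theorem 4.** We may assume that $v$ is reduced. By (9), there is $\lambda_1\ge\lambda_0$ such that $G-Kp\log\lambda\ge\frac12\log\lambda$ for all $E$ and all $\lambda\ge\lambda_1$. In particular $L>0$.

If $s$ were a function of $X_0$, we could choose $\mathcal F_0$-measurable initial data in $s$. Then $\frac1n\mathbb E\log\rho_n\to-L$, contradicting Proposition 6. So every energy is nondegenerate. Proposition 7, (6), and a finite cover of $I$ give continuity and (4).

## 6. All couplings: Theorem 3 and case (II)

Let $v$ be $\alpha$-Hölder on $[0,1]$ with $v(0)\ne v(1)$. Fix $\lambda>0$ and $E\in\mathbb R$. We show that $E$ is nondegenerate.

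For a bit sequence $\xi$ and $y\in[0,1]$, write $y_k=\tau_{\xi_k}\cdots\tau_{\xi_1}y$. Then $|y_k-x_k|\le2^{-k}$ for all $x,y\in[0,1]$. Identify $\mathbb{RP}^1$ with $\mathbb R\cup\{\infty\}$, so that $S(a)z=a-1/z$.

**Lemma 8.** *There is no weakly continuous family $(\nu_y)_{y\in[0,1]}$ of probability measures on $\mathbb{RP}^1$ such that*
$$A(\tau_iy)_*\nu_{\tau_iy}=\nu_y\qquad\text{for all }y\in[0,1],\ i=0,1 .$$

*Proof.* Since $\tau_0(1)=\tau_1(0)=\frac12$, such a family has $\nu_0=\nu_1=:\nu$. Since $\tau_0(0)=0$ and $\tau_1(1)=1$, the measure $\nu$ is invariant under $A(0)$ and $A(1)$.

The map $A(0)A(1)^{-1}$ is translation by $\lambda(v(1)-v(0))\neq0$. Its only invariant probability measure is $\delta_\infty$. But $A(0)\infty=0$, a contradiction. ∎

We use the following theorem of Ledrappier [L]; see also [V2, Theorem 7.2]. It does not require the base map to be invertible.

> **Invariance principle.** Suppose $L=0$ and the probability measure $\int\delta_y\otimes\nu_y\,dy$ is invariant under $(y,z)\mapsto(Ty,A(y)z)$. Then $A(y)_*\nu_y=\nu_{Ty}$ for almost every $y$.

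The idea of combining this principle with the holonomies that exist when $L=0$ comes from [V1]; see also [ADZ1].

**Lemma 9.** $L(E)>0$.

*Proof.* Suppose $L=0$, and put $B_n(y)=A(y_1)\cdots A(y_n)$. By (6), Kingman's theorem and Fubini, there is an $x$ such that $\frac1n\log\|B_n(x)\|\to0$ for almost every $\xi$.

Fix such a $\xi$ and put $Y_n(y)=B_n(y)B_n(x)^{-1}$. Then $Y_n=Y_{n-1}(\mathrm{Id}+Z_n)$, where
$$Z_n(y)=B_{n-1}(x)\big[A(y_n)A(x_n)^{-1}-\mathrm{Id}\big]B_{n-1}(x)^{-1}.$$
The bounds $\|Z_n(y)\|\le C2^{-\alpha n}\|B_{n-1}(x)\|^2$ are summable and do not depend on $y$. So the continuous maps $Y_n:[0,1]\to SL_2(\mathbb R)$ converge uniformly. In particular they are uniformly bounded and equicontinuous.

Fix $z_0\in\mathbb{RP}^1$. It follows that, for almost every $\xi$, the maps
$$y\mapsto B_n(y)z_0=Y_n(y)B_n(x)z_0\in\mathbb{RP}^1\qquad(n\ge0)$$
are equicontinuous.

Let $\nu^n_y$ be the law of $B_n(y)z_0$. Apply dominated convergence to the common modulus of continuity of these maps. It shows that the maps $y\mapsto\nu_y^n$ are equicontinuous in the Wasserstein metric. They also satisfy
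$$\nu_y^{n+1}=\tfrac12\sum_{i=0,1}A(\tau_iy)_*\nu^n_{\tau_iy}.$$
By Arzelà–Ascoli, a subsequence of their Cesàro averages converges uniformly. The limit is a continuous family with
$$\nu_y=\tfrac12\sum_{i=0,1}A(\tau_iy)_*\nu_{\tau_iy}.$$
This identity says that $\int\delta_y\otimes\nu_y\,dy$ is invariant. The invariance principle gives $A(\tau_iy)_*\nu_{\tau_iy}=\nu_y$ for almost every $y$, and continuity extends this to every $y$. This contradicts Lemma 8. ∎

**Lemma 10.** *The line $s$ is not almost surely a function of $X_0$.*

*Proof.* We first show, by the usual construction of Jost solutions, that $s$ depends continuously on $X_0$ for almost every $\xi$.

Choose $x$ such that (12) holds at $(x,\xi)$ for almost every $\xi$, and fix such a $\xi$. Take $0<\delta<\min(L,\frac\alpha2\log2)$. The recursion with coefficients $E-\lambda v(x_k)$ has solutions $\phi,\psi$ with
$$|\phi_k|\le Ce^{-(L-\delta)k},\qquad|\psi_k|\le Ce^{(L+\delta)k},\qquad\phi_k\psi_{k+1}-\psi_k\phi_{k+1}=1 .$$
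Put $W(k,j)=\phi_k\psi_j-\psi_k\phi_j$ and $d_j(y)=\lambda(v(x_j)-v(y_j))$. For $j>k$,
$$|W(k,j)|\le Ce^{-(L-\delta)k+(L+\delta)j},\qquad |d_j(y)|\le C2^{-\alpha j}.$$

On sequences $(u_k)_{k\ge N}$ with the norm $\sup_ke^{(L-\delta)k}|u_k|$, consider the operator
$$(\mathcal K_yu)_k=\sum_{j>k}W(k,j)d_j(y)u_j .$$
Its norm is at most $C\sum_{j>N}e^{2\delta j}|d_j(y)|$. For large $N$ this is at most $\frac12$ for every $y$. The same estimate, with dominated convergence, shows that $\mathcal K_y$ is norm-continuous in $y$.

Hence $u(y)=(\mathrm{Id}-\mathcal K_y)^{-1}\phi$ is nonzero, decays, and is continuous in $y$. Using $W(k,k)=0$ and $W(k-1,k)=1$, we get
$$u_{k+1}+u_{k-1}=\big(E-\lambda v(x_k)+d_k(y)\big)u_k=\big(E-\lambda v(y_k)\big)u_k\qquad(k>N).$$
Extend $u(y)$ back to $k=0$ by the recursion. A decaying solution is unique up to a scalar, because the Wronskian is constant. So the line $s(y,\xi)$ spanned by $(u_1,u_0)$ is continuous in $y\in[0,1]$, and it agrees with the line in (12) whenever (12) holds.

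Now suppose $s(y,\xi)=\sigma(y)$ for almost every $(y,\xi)$. By Fubini, $\sigma$ has a continuous version on $[0,1]$. Shifting the decaying solution by one step gives
$$A(\tau_iy)\sigma(y)=\sigma(\tau_iy)\qquad(i=0,1),$$
first for almost every $y$ and then, by continuity, for all $y$. The relation $S(a)z=z'$ is equivalent to $S(a)(1/z')=1/z$. So the family $\nu_y=\delta_{1/\sigma(y)}$ contradicts Lemma 8. ∎

Every energy is therefore nondegenerate, and Proposition 7 gives continuity and (4) in case (II). By (8), $L\ge\log2$ for $|E|\ge3+\lambda b$. On the remaining compact interval $L$ is continuous and positive. Hence $\inf_EL>0$, which proves Theorem 3. ∎

## 7. Localization

It remains to prove the last assertion of Theorem 4. We eliminate double resonances as in Bourgain–Schlag [BS]. A general whole-line version of this step is in [ADZ2], and we include a short proof for the half-line.

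Let $I=[-2-\lambda b,\,2+\lambda b]$ and $\gamma=\frac12\min_IL>0$. For $k\ge n$ define
$$\Phi_n(k,E,x)=\min_{\|w\|=1}\max\big\{\|A_n(T^kx)w\|,\ \|A_n(T^{k-n}x)^{-1}w\|\big\}.$$
If $u$ solves $H_xu=Eu$ and $\mathbf u_k=(u_k,u_{k-1})^{\mathsf T}$, then
$$\Phi_n(k,E,x)\,\|\mathbf u_k\|\le\max\big(\|\mathbf u_{k-n}\|,\|\mathbf u_{k+n}\|\big). \tag{13}$$

For $B,B'\in SL_2(\mathbb R)$ and a unit vector $w$, we have
$$\|B'B\|\le\|B'w\|\,\|B\|+\|B'\|\,\|B^{-1}w\|.$$
To see this, insert $\mathrm{Id}=ww^{\mathsf T}+w^\perp(w^\perp)^{\mathsf T}$ between the factors and use $\|B^{\mathsf T}w^\perp\|=\|B^{-1}w\|$. Combining this with (4) at lengths $n$ and $2n$, with $\varepsilon=\gamma/4$, gives
$$\operatorname{Leb}\{x:\Phi_n(k,E,x)<2e^{\gamma n}\}\le Ce^{-cn}\qquad(E\in I,\ k\ge n). \tag{14}$$

The quantity $\Phi_n(k,E,x)$ depends only on the binary digits of $x$ after position $k-n$. By Hölder continuity there is also an integer $C_1$ with the following *stability* property for large $n$. Changing $E\in I$ by at most $e^{-C_1n}$, and changing any digits after position $k+C_1n$, changes $\Phi_n$ by at most $1$.

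We claim that for almost every $x$, the following two statements hold for all large $n$.

**(A)** *For every $E\in I$ there is $k\in[n,n^2]$ with $\Phi_n(k,E,x)\ge e^{\gamma n}$.*

Take an $e^{-C_1n}$-net of $I$ and the sites $k=j(C_1+1)n\le n^2$, $j\ge1$. At each such site, compute $\Phi_n$ after setting the digits beyond position $k+C_1n$ to zero. The resulting variables use disjoint blocks of digits, so they are independent.

By (14) and stability, each is smaller than $2e^{\gamma n}-1$ with probability at most $Ce^{-cn}$. The probability that this happens at all these sites for some net energy is at most $Ce^{C_1n-c'n^2}$. Borel–Cantelli and stability give (A).

For the second statement, let $x^{(n)}$ be $x$ truncated after $2n^4$ digits. Let $\Sigma_n(x)\subset I$ be the set of eigenvalues of the restrictions of $H_{x^{(n)}}$ to $[0,k-1]$, for $1\le k\le n^4$.

**(B)** *We have $\Phi_n(k,E',x)\ge2e^{\gamma n}$ for all $E'\in\Sigma_n(x)$ and all $k\in[3n^4,n^6]$.*

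The set $\Sigma_n(x)$ has at most $n^8$ elements and depends only on the first $2n^4$ digits. For the stated $k$, the function $\Phi_n(k,\cdot,x)$ does not depend on those digits. By (14), the failure probability is at most $Cn^{14}e^{-cn}$. Borel–Cantelli gives (B).

Fix such an $x$. Let $E\in I$, and let $u$ be a polynomially bounded solution with $u_{-1}=0$ and $u_0=1$. By (A) at scale $n^2$ and by (13), there is $k\in[n^2,n^4]$ with $|u_k|\le n^{O(1)}e^{-\gamma n^2}$.

The restriction of $u$ to $[0,k-1]$ has norm at least $1$. It is an approximate eigenvector of the restriction of $H_{x^{(n)}}$, with relative error at most $|u_k|+C2^{-\alpha n^4}$. Hence $\operatorname{dist}(E,\Sigma_n(x))\le e^{-C_1n}$ for large $n$. By (B) and stability,
$$\Phi_n(k',E,x)\ge e^{\gamma n}\qquad\text{for all }k'\in[3n^4,n^6].$$

For $j\in[n^5,(n+1)^5]$, apply (13) successively $\lfloor j/(2n)\rfloor$ times, starting at $j$. All sites visited lie in $[j/2,3j/2]\subset[3n^4,n^6]$. We obtain
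$$\|\mathbf u_j\|\le j^{O(1)}e^{-\gamma(j/2-n)}\le e^{-\gamma j/3}$$
for large $j$. So every polynomially bounded solution decays exponentially. By Schnol's theorem, the spectral measure of $H_x$ is carried by the energies that admit such a solution. This completes the proof of Theorem 4. ∎
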